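\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\sfa}{{\mathsf a}}
\newcommand{\sfb}{{\mathsf b}}
\newcommand{\res}{{\mathrm{res}}}
\renewcommand{\Im}{\operatorname{Im}}
\let\la\lambda \let\ga\gamma \let\eps\epsilon \let\si\sigma
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Vanishing Conditions and Bethe Eigenbases]
{Vanishing Conditions for the Elliptic $sl_N$ QKZB Equations, Fusion Rules,
and Bethe Eigenbases of Restricted Interaction-round-a-face Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felder and Varchenko proved that Weyl anti-symmetric hypergeometric solutions of
the elliptic $sl_2$ qKZB equations vanish where the fusion rules are violated,
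and deduced a construction of eigenvectors for restricted face models. We prove
the vanishing conditions for $sl_N$ and, when the quantum parameter has infinite
order, for every anti-symmetric solution that is holomorphic in the dynamical
variable. At roots of unity we obtain eigenvectors of the restricted models of
Jimbo, Miwa and Okado from the nested Bethe ansatz. For generic inhomogeneities
and modulus we show that these eigenvectors form a basis.
\end{abstract}

\maketitle

\section{Introduction}

We address two questions suggested by the paper \cite{FV} of Felder and
Varchenko. Which solutions of the elliptic qKZB equations obey quantum vanishing
conditions? Do these conditions produce all eigenvectors of the restricted
interaction-round-a-face models? We treat both questions for $sl_N$.

A conformal block on a torus is a vector valued theta function on the Cartan
subalgebra. It is anti-symmetric under the Weyl group and has prescribed zeros on
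the root hyperplanes. In \cite{FV} a difference version of the last property was
found for $sl_2$: a coordinate of an anti-symmetric hypergeometric solution of the
qKZB equations, or of an anti-symmetrized Bethe eigenfunction, is zero when the
associated sequence of weights violates the fusion rules. The proof rests on
identities for weight functions with values in Verma modules. As an application,
anti-symmetrized Bethe eigenfunctions were shown to satisfy the eigenvalue
equations of the restricted models of \cite{ABF}. Whether the resulting vectors
are nonzero, and whether they span, is not decided there.

To state our results, fix $N\geq2$, $m\geq1$ and put $n=mN$. Let $V=\C^N$ have the
basis $v_1,\dots,v_N$, let $\h=\{\la\in\C^N\mid\sum\la_a=0\}$, and let
$\eps_a\in\h$ be the weight of $v_a$. We write $\la_{ab}=\la_a-\la_b$, denote the
weight and root lattices by $P$ and $Q$, and set $\rho_a=(N+1)/2-a$. Let
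$\Im\tau>0$, $\Gamma=\Z+\tau\Z$ and $\ga\in\C\setminus\Gamma$. Our $\ga$ is the
$2\eta$ of \cite{FV}.

A function $u$ on $\h$ with values in the zero weight space $V^{\otimes n}[0]$ has
coordinates $u_I(\la)$, where $I=(i_1,\dots,i_n)$ is a word containing each of the
letters $1,\dots,N$ exactly $m$ times. We view $(\la,I)$ as the closed {\it path}
with vertices
\[
\la^j=\la-\ga(\eps_{i_1}+\dots+\eps_{i_j}),\qquad j=0,\dots,n,
\]
and $u$ as a function on such paths. The Weyl group $W=S_N$ acts by
$(\si u)_{\si I}(\si\la)=u_I(\la)$, where $\si I=(\si(i_1),\dots,\si(i_n))$. The
function $u$ is {\it anti-symmetric} if $\si u=\operatorname{sgn}(\si)u$ for all
$\si$. We say that $u$ obeys the {\it vanishing conditions} if
\begin{equation}\label{vc}
u_I(\la)=0\quad\text{whenever $\la^j_{ab}=0$ for some $j$ and some $a\neq b$.}
\end{equation}
These are the fusion rules. Indeed, let $\la^j=\ga x^j$ with $x^0\in P$ dominant.
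The path avoids the hyperplanes $\la_{ab}=0$ exactly when all $x^j-\rho$ are
dominant, that is, when the irreducible modules $L_{x^j-\rho}$ exist and satisfy
$L_{x^{j-1}-\rho}\subset L_{x^j-\rho}\otimes V$.

The qKZB equations with step $p$ and the transfer matrices $T(w)$ are recalled in
Section \ref{s2}.

\begin{thm}\label{T1}
Suppose that $\ga$ has infinite order in $\C/\Gamma$ and that $z^0\in\C^n$
satisfies $z^0_j-z^0_l\notin\{0,\pm\ga\}+p\Z+\Gamma$ for $j\neq l$. Let
$u(z,\la)$, $z\in z^0+p\Z^n$, be any anti-symmetric solution of the qKZB
equations that is entire in $\la$. Then $u$ obeys the vanishing conditions. The
same holds, with $p=0$ in the hypothesis, for any entire anti-symmetric common
eigenfunction of the transfer matrices.
\end{thm}

Hypergeometric solutions are entire in $\la$, and special values of their other
parameters are reached by continuity. So the case $N=2$ contains Theorem 1 of
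\cite{FV} and removes its hypothesis that the solution be hypergeometric. For the
differential KZB equations it was known that anti-symmetry forces the vanishing
conditions, see the introduction of \cite{FV}. Theorem \ref{T1} is a difference
counterpart of that fact.

For Bethe eigenfunctions no assumption on $\ga$ or $z$ is needed. In Section
\ref{s4} we attach an entire function $\psi$ to each admissible solution of the
nested Bethe ansatz equations with parameter $\mu\in\h$. Put
$A\psi=\sum_{\si\in W}\operatorname{sgn}(\si)\,\si\psi$.

\begin{thm}\label{T2}
The function $A\psi$ obeys the vanishing conditions. If $\mu\in P$, then
$(A\psi)_I(\la)=0$ whenever $\la^j_{ab}\in\Z$ for some $j$ and some $a\ne b$.
\end{thm}

Now let $\ga=r/L$, where $L>N$ and $\gcd(r,NL)=1$. Every restricted model with
$\gcd(r,L)=1$ can be written in this form, see Section \ref{s5}. Put
\[
P_L=\{x\in P\mid x_1>\dots>x_N>x_1-L\}.
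\]
A closed path is {\it restricted} if all its vertices lie in $\ga P_L$. The
functions on restricted paths form the state space $\mathcal H$ of the model of
Jimbo, Miwa and Okado \cite{JMO} of level $L-N$. Denote its transfer matrices by
$T^\res(w)$, and the restriction of $A\psi$ to restricted paths by
$\psi^\res\in\mathcal H$.

\begin{thm}\label{T3}
\leavevmode
\begin{enumerate}
\item[I.] For any $z$, $\tau$ and any isolated admissible solution of the Bethe
ansatz equations with $\mu\in P$, we have $T^\res(w)\psi^\res=E(w)\psi^\res$,
where $E(w)$ is given by \eqref{E}.
\item[II.] For $(z,\tau)$ outside a proper closed analytic subset $Z$ of
$\C^n\times\{\Im\tau>0\}$, there are $\dim\mathcal H$ nondegenerate admissible
solutions with $\mu\in P_L$ whose vectors $\psi^\res$ form a basis of
$\mathcal H$. Their eigenvalues $E(w)$ are pairwise distinct. Hence every common
eigenvector of the $T^\res(w)$ is a multiple of one of these vectors.
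\end{enumerate}
\end{thm}

In particular, for all $\tau$ outside a discrete set the construction is complete
for generic $z$. Part II also shows that at these roots of unity no coordinate
allowed by the fusion rules is forced to vanish. The set $Z$ cannot be empty, see
Section \ref{s5}. We do not determine it, and we do not prove completeness for the
homogeneous model $z_1=\dots=z_n$. Theorem \ref{T1} is proved for vector
representations only, whereas \cite{FV} also treats hypergeometric solutions of
higher spin. Theorem \ref{T2} does cover symmetric powers, see Section \ref{s43}.

Resonance relations were studied further by Styrkas and Varchenko \cite{SV} for
trace functions of $U_q(sl_2)$. The nested Bethe ansatz for the unrestricted
elliptic $sl_N$ models is due to Billey \cite{B} and to Hou, Sasaki and Yang
\cite{HSY}. We use instead the weight functions of Rim\'anyi, Tarasov and Varchenko
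\cite{RTV}, see also Konno \cite{K}. Bethe ansatz formulae for the eigenvalues of
restricted models go back to Bazhanov and Reshetikhin \cite{BR}, and an algebraic
framework for these models was given by Felder and Ren \cite{FR}. Completeness of
Bethe vectors was proved in \cite{FTV} for the unrestricted $sl_2$ model with a
generic multiplier, while the restricted model requires the special multipliers
$\mu\in P$. As far as we know, Theorem \ref{T1} and Part II of Theorem \ref{T3}
are new already for $N=2$.

Several ideas in the proofs are borrowed. The link between resonance relations and
poles of $R$-matrices, and the passage from vanishing conditions to restricted
eigenvectors, come from \cite{FV}. Solving Bethe equations for widely separated
inhomogeneities is a device of Tarasov and Varchenko \cite{TV}. In that limit we
use Cherednik's intertwiners \cite{C} and the combinatorics of periodic tableaux
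and closed walks found in \cite{SuV,JV,BCMN}. We prove what we need from these
theories.

Section \ref{s2} fixes notation. In Section \ref{s3} we derive resonance relations
from holomorphy by a maximum principle, and prove Theorem \ref{T1}. Section
\ref{s4} deals with Bethe eigenfunctions and Theorem \ref{T2}. Restricted models
are considered in Section \ref{s5}, and completeness is proved in Section
\ref{s6}.

\section{$R$-matrices, qKZB equations, transfer matrices}\label{s2}

\subsection{$R$-matrices}
Let
\[
\theta(x)=\sin\pi x\prod_{k\geq1}(1-e^{2\pi i(k\tau+x)})(1-e^{2\pi i(k\tau-x)}).
\]
Up to a constant this is the odd Jacobi theta function. Its zeros are simple and
form the lattice $\Gamma$. Put
\[
\alpha(z,\la)=\frac{\theta(z)\,\theta(\la+\ga)}{\theta(z-\ga)\,\theta(\la)},\qquad
\beta(z,\la)=-\frac{\theta(z+\la)\,\theta(\ga)}{\theta(z-\ga)\,\theta(\la)}.
\]
The elliptic $R$-matrix followed by the flip is the following operator $s_j(z)$ on
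functions of paths, closed or not. If the letters in places $j,j+1$ coincide, the
value of the function is unchanged. If they are $a\neq b$, then
\begin{equation}\label{s}
(s_j(z)u)_{\dots ab\dots}(\la)=\alpha(z,\la^{j-1}_{ba})\,u_{\dots ba\dots}(\la)
+\beta(z,\la^{j-1}_{ba})\,u_{\dots ab\dots}(\la).
\end{equation}
We have $s_j(0)=1$, and $s_j$ commutes with $s_l$ for $|j-l|>1$. Unitarity and the
dynamical Yang--Baxter equation \cite{F,JMO} read
\[
s_j(z)s_j(-z)=1,\qquad
s_j(z)s_{j+1}(z+w)s_j(w)=s_{j+1}(w)s_j(z+w)s_{j+1}(z).
\]

\subsection{The qKZB equations}\label{s22}
The rotation of closed paths is the operator
\[
(\Delta u)_{i_1\dots i_n}(\la)=u_{i_2\dots i_ni_1}(\la-\ga\eps_{i_1}).
\]
It satisfies $\Delta s_j=s_{j+1}\Delta$ for $j\leq n-2$ and
$\Delta^2s_{n-1}=s_1\Delta^2$. The qKZB equations are
$u(z_1,\dots,z_j+p,\dots,z_n)=K_j(z)u(z)$, $j=1,\dots,n$, where
\[
K_j(z)=s_{j-1}(z_j-z_{j-1}+p)\cdots s_1(z_j-z_1+p)\,\Delta\,
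s_{n-1}(z_j-z_n)\cdots s_j(z_j-z_{j+1}).
\]
For $p=0$ we write $H_j$ in place of $K_j$.

Consider pairs $(z,u)$ consisting of a point of $\C^n$ and a function on closed
paths. Let $s_j$ interchange $z_j$ and $z_{j+1}$ and apply $s_j(z_j-z_{j+1})$ to
$u$. Let $\Delta$ send $(z,u)$ to $((z_n+p,z_1,\dots,z_{n-1}),\Delta u)$. The
relations above are the defining relations of the extended affine symmetric group
$S_n\ltimes\Z^n$. So this group acts on pairs, and the $j$-th basic translation
acts through $K_j$. We denote the action of $\si\in S_n$ by $s_\si$.

\subsection{Transfer matrices}
Let $\mathsf W(\la,\la',\kappa,\kappa';z)$ be the coefficient with which the value
of $u$ on the two-step path $(\la,\kappa,\kappa')$ enters the value of $s_1(z)u$
on the path $(\la,\la',\kappa')$. The transfer matrix is
\begin{equation}\label{T}
(T(w)u)(\la^0,\dots,\la^n)=\sum_\kappa\prod_{j=1}^n
\mathsf W(\la^{j-1},\la^j,\kappa^{j-1},\kappa^j;w-z_j)\;u(\kappa^0,\dots,\kappa^n).
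\end{equation}
The sum is over closed paths with $\kappa^j=\la^j-\ga\eps_{a_j}$ for some letters
$a_j$. The operators $s_j$, $\Delta$ and $T(w)$ commute with $W$.

\begin{lemma}\label{Tprop}
If $z_j-z_l\notin\ga+\Gamma$ for all $l$, then $T(z_j)=H_j$. Moreover
$T(w+1)=T(w)$ and $T(w+\tau)=e^{-2\pi i(n-m)\ga}\,T(w)$.
\end{lemma}

\begin{proof}
For $w=z_j$ the $j$-th weight forces $\kappa^{j-1}=\la^j$. The weights
$j+1,\dots,n$ are then the matrix elements of $s_j,\dots,s_{n-1}$ in $H_j$, and
the weights $1,\dots,j-1$ are those of $s_1,\dots,s_{j-1}$.

All weights are $1$-periodic in $w$. Under $w\mapsto w+\tau$ the weights $1$,
$\alpha$, $\beta(\cdot,\la)$ are multiplied by $1$, $e^{-2\pi i\ga}$,
$e^{-2\pi i(\la+\ga)}$. In all three cases the multiplier of the $j$-th weight is
$\exp(-2\pi i(\ga-\ga/N+\la^j_{a_j}-\la^{j-1}_{a_{j-1}}))$. The product of these
multipliers telescopes.
\end{proof}

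\section{Regularity and resonance relations}\label{s3}

\subsection{Statement of results}
Throughout this section $\ga$ has infinite order. We prove Theorem \ref{T1}
together with the following statement.

\begin{thm}[Resonance relations]\label{T4}
Let $u$ satisfy the hypotheses of Theorem \ref{T1}, except for anti-symmetry.
Suppose that $\la^l_{ab}=\la^{l'}_{ab}=0$ for the path $(\la,I)$, where $l<l'$.
Let $I'$ be obtained from $I$ by replacing $a$ with $b$ and $b$ with $a$ in places
$l+1,\dots,l'$. Then $u_I(\la)=u_{I'}(\la)$.
\end{thm}

The argument is local. Fix $a\neq b$ and $\nu\in\h$ such that $\nu_{ab}=0$ and
$\nu_{cd}\notin\ga\Z+\Gamma$ for all other pairs of distinct letters. Such points
are dense in the hyperplane $\nu_{ab}=0$. The {\it height} of $\la\in\nu+\ga P$ is
the integer $\la_{ab}/\ga$. A step with the letter $b$ raises it by one, a step
with the letter $a$ lowers it by one, and other steps leave it unchanged. The
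{\it area} of a path is the sum of the heights of $\la^1,\la^2,\dots$. The
{\it mirror image} of a path is its image under $(ab)\in W$.

A {\it local function} assigns a meromorphic germ at $\xi=0$ to each path of a
given length with vertices in $\nu+\ga P$. An entire function $u$ gives the local
function $(\la,I)\mapsto u_I(\la+\xi(\eps_a-\eps_b)/2)$, taken to be zero on paths
that are not closed. The operators $s_j(z)$ act on local functions by \eqref{s},
with the same shift of $\la$. We always assume $z\notin\{0,\pm\ga\}+\Gamma$.

Suppose that $I'$ arises from $I$ by transposing distinct letters in places
$j,j+1$, and write
\begin{equation}\label{loc}
(s_ju)_{I'}=\sfa(\xi)\,u_I+\sfb(\xi)\,u_{I'}.
\end{equation}
Let $h$ be the height of the vertex $j-1$. The formulae for $\alpha$ and $\beta$
give the following facts.
\begin{enumerate}
\item[(a)] If the two letters are not $a,b$, then $\sfa,\sfb$ are holomorphic and
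$\sfa(0)\neq0$.
\item[(b)] If they are $a,b$ and $h\neq0$, then $\sfa,\sfb$ are holomorphic. We
have $\sfa(0)\neq0$ unless the vertex $j$ of $I'$ has height zero. In that case
$\sfa$ has a simple zero and $\sfb(0)=1$.
\item[(c)] If they are $a,b$ and $h=0$, then $\sfa,\sfb$ have simple poles with
opposite residues.
\item[(d)] For the mirror images the coefficients are $\sfa(-\xi)$, $\sfb(-\xi)$.
\end{enumerate}

Given inhomogeneities with $z_j-z_l\notin\{0,\pm\ga\}+\Gamma$ for $j\ne l$, call a
local function $u$ {\it regular} if all germs of $s_\si u$ are holomorphic for
every permutation $\si$ of the places. Then $s_ju$ is regular for the permuted
inhomogeneities.

\begin{proposition}\label{reg}
Let $u$ be regular, and let two vertices of a path have height zero. Replacing the
segment between them by its mirror image does not change the value of $u$ at
$\xi=0$.
\end{proposition}

\subsection{Proof of Proposition \ref{reg}}
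We use induction on the length $\ell$ of the segment. Freezing the steps outside
the segment leaves a regular local function, so we may assume that the segment is
the whole path. Fix the initial vertex, let $\bar I$ be the mirror image of $I$,
and put $d_u(I)=(u_I-u_{\bar I})|_{\xi=0}$.

If $\ell=1$, then $\bar I=I$. If an interior vertex has height zero, we reflect
the two parts one after the other. If $I=ab$ or $I=ba$, then $d_u(I)=0$ by (c),
since $s_1u$ is holomorphic. It remains to treat words with $\ell>2$ whose interior
heights all have the same sign. Exchanging $I$ and $\bar I$, we may take them
positive. For these words we use a second induction, on the area, for all regular
functions at once.

The first step goes up and the last goes down. So for some $j$ the step $j+1$
changes the height by less than the step $j$ does. Transpose these two letters.
The resulting word $I'$ has non-negative heights and smaller area. Hence
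$d_v(I')=0$ for every regular $v$. Case (c) cannot occur because $\ell>2$.
Subtracting from \eqref{loc} its mirror image, we get
\[
0=d_{s_ju}(I')=\sfa(0)\,d_u(I).
\]
This finishes the proof unless we are in the exceptional case of (b).

In that case $I'=I_1I_2$, where $I_1$ has length $j$ and ends with $a$ at height
zero, and $I_2$ begins with $b$. We claim that every regular $v$ satisfies
\begin{equation}\label{second}
v_{I_1I_2}-v_{\bar I_1I_2}-v_{I_1\bar I_2}+v_{\bar I_1\bar I_2}=O(\xi^2).
\end{equation}
Consider the local function $J\mapsto\xi^{-1}(v_{I_1J}-v_{\bar I_1J})$ on paths of
length $\ell-j$ starting at the vertex $j$. A permutation $\si$ of the last
$\ell-j$ places acts on both terms by the same matrix. The induction hypothesis,
applied to $s_\si v$ and the segment $I_1$, therefore shows that this local
function is regular. The induction hypothesis for the segment $I_2$ now gives
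\eqref{second}.

Write \eqref{second} for $s_ju$ and for $u$, and subtract. The two middle terms
cancel, because in those words the letters in places $j,j+1$ coincide. We obtain
\[
\sfa(\xi)u_I+\sfa(-\xi)u_{\bar I}+(\sfb(\xi)-1)u_{I'}+(\sfb(-\xi)-1)u_{\overline{I'}}
=O(\xi^2).
\]
The coefficient of $\xi$ on the left is $\sfa'(0)d_u(I)+\sfb'(0)d_u(I')$. Since
$\sfa'(0)\neq0$ and $d_u(I')=0$, we conclude that $d_u(I)=0$. \qed

\subsection{Proof of Theorems \ref{T1} and \ref{T4}}
Let $\mathcal U$ be the set of functions occurring in the orbit of $(z^0,u(z^0))$
under $S_n\ltimes\Z^n$. In the case of an eigenfunction we take $p=0$; by Lemma
\ref{Tprop}, $u$ is then an eigenfunction of the $H_j$. Every group element is a
translation followed by a permutation, and translations send $u(z^0)$ to entire
functions. Hence every $v\in\mathcal U$ has the form $s_\si v_0$ with $v_0$ entire
and $\si\in S_n$.

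Regard the elements of $\mathcal U$ as local functions. By (a)--(c), their poles
have order at most $n(n-1)/2$, and occur only on paths whose initial vertex has
height at most $n$ in absolute value. Let $d$ be the largest order of a pole that
occurs, and suppose that $d\geq1$. As $\mathcal U$ is stable under the $s_j$, all
$\xi^dv$ with $v\in\mathcal U$ are regular. Call a pair consisting of
$v\in\mathcal U$ and a closed path {\it singular} if $\xi^dv$ is nonzero at
$\xi=0$ on that path. Singular pairs exist, and their areas are bounded.

We may assume that some singular pair has only non-negative heights. Indeed, if
the path of a singular pair reaches height zero, we apply a power of $\Delta$ so
that it starts there, and reflect its negative excursions by Proposition
\ref{reg}. If all its heights are negative, we exchange the roles of $a$ and $b$.

Among singular pairs with non-negative heights choose one, $(v,(\la,I))$, of
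maximal area. Both $a$ and $b$ occur in $I$. So, after a rotation, there is $j<n$
such that the step $j+1$ changes the height by more than the step $j$ does. Let
$I'$ be the word with these two letters transposed. It has non-negative heights
and larger area, so $\xi^dv_{I'}$ vanishes at $\xi=0$. If the two letters are
$a,b$, they stand in this order in $I$. Then $h\geq1$, and the vertex $j$ of $I'$
has height $h+1$. Thus in every case $\sfa,\sfb$ in \eqref{loc} are holomorphic
and $\sfa(0)\neq0$. It follows that $(s_jv,(\la,I'))$ is singular, which
contradicts maximality.

So there are no poles, and all $v\in\mathcal U$ are regular. Proposition \ref{reg}
and the density of the points $\nu$ give Theorem \ref{T4}.

Now let $u$ be anti-symmetric; then so is every $v\in\mathcal U$. If a closed path
has a vertex of height zero, rotate it to start there. At $\xi=0$, the values of
$v$ on this path and on its mirror image are equal by Proposition \ref{reg}, and
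opposite by anti-symmetry. Hence they are zero. By density this proves Theorem
\ref{T1}. \qed

\section{Vanishing conditions for Bethe ansatz eigenfunctions}\label{s4}

\subsection{Weight functions}
In this section $\ga\notin\Gamma$ is arbitrary. We write $q^x=e^{\pi i\ga x}$ and
$f(x)=\theta(x+\ga)/\theta(x)$. For $k=1,\dots,N-1$ let $t^k$ be a set of $n-km$
variables, said to be of level $k$. Put $t^0=\{z_1,\dots,z_n\}$ and
$t^N=\varnothing$. An {\it arrangement} for a word $I$ is a family of bijections
$j\mapsto t^k(j)$ from $\{j\mid i_j>k\}$ to $t^k$, with $t^0(j)=z_j$. The weight
function is the sum over all arrangements
\begin{multline}\label{om}
\omega_I(t,z,\la)=\sum\prod_{k=1}^{N-1}\prod_{j:\,i_j>k}\Bigg(
\frac{\theta(t^k(j)-t^{k-1}(j)+\la^j_{k,i_j})}{\theta(t^k(j)-t^{k-1}(j))}\\
\times\prod_{l<j:\,i_l\geq k}f(t^k(j)-t^{k-1}(l))
\prod_{l>j:\,i_l>k}f(t^k(j)-t^k(l))\Bigg).
\end{multline}
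It is entire in $\la$. The vector $\omega=(\omega_I)$ satisfies the exchange
relation
\begin{equation}\label{ex}
s_j(z_j-z_{j+1})\,\omega(t,z,\la)=\omega(t,(\dots,z_{j+1},z_j,\dots),\la).
\end{equation}
This is Theorem 2.2 of \cite{RTV}, in the following notation. Replace each letter
$a$ by $N+1-a$, and set the variables $t^{(N-k)}$, $h$, $\mu_{N+1-a}$ of
\cite{RTV} equal to $e^{-2\pi it^k}$, $e^{2\pi i\ga}$, $e^{2\pi i\la_a}$. Up to a
factor independent of $I$ and symmetric in $z$, our $\omega_I$ is their
$W^{\mathrm{ell}}_I$ multiplied by $\prod_j\prod_{k<i_j}\theta(\la^j_{k,i_j})$.
Replacing $ab$ by $ba$ in places $j,j+1$, where $a<b$, multiplies this product by
$f(\la^{j-1}_{ab})$. This converts their $R$-matrix into \eqref{s}.

\subsection{Bethe ansatz eigenfunctions}
The Bethe ansatz equations with parameter $\mu\in\h$ are
\begin{equation}\label{bae}
\prod_{t\in t^{k-1}}f(y-t)\prod_{t\in t^k\setminus\{y\}}\frac{f(t-y)}{f(y-t)}
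\prod_{t\in t^{k+1}}\frac1{f(t-y)}=q^{2(\mu_{k+1}-\mu_k)},
\end{equation}
for $k=1,\dots,N-1$ and $y\in t^k$. A solution is {\it admissible} if every value
of $f$ occurring here is finite and nonzero. It is {\it nondegenerate} if the
Jacobian with respect to $t$ is nonzero. For an admissible solution put
\[
\psi(z,\la)=e^{2\pi i(\mu,\la)}\,\omega(t,z,\la),\qquad
E_j=q^{-2\mu_1}\prod_{t\in t^1}f(t-z_j)^{-1}.
\]
The equations do not depend on the order of the $z_j$. With
$\Theta_k(w)=\prod_{t\in t^k}\theta(w-t)$, put also
\begin{equation}\label{E}
E(w)=\frac{\Theta_0(w)}{\Theta_0(w-\ga)}\sum_{a=1}^Nq^{-2\mu_a}\,
\frac{\Theta_{a-1}(w-a\ga)\,\Theta_a(w-(a-1)\ga)}
{\Theta_{a-1}(w-(a-1)\ga)\,\Theta_a(w-a\ga)}.
\end{equation}

\begin{proposition}\label{eig}
For an admissible solution,
\begin{equation}\label{cyc}
\Delta\,\psi(z_1,\dots,z_n)=E_n\,\psi(z_n,z_1,\dots,z_{n-1}).
\end{equation}
If $z_j-z_l\notin\ga+\Gamma$ for all $l$, then $H_j\psi=E_j\psi$ and
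$E(z_j)=E_j$. If the solution is isolated, then $T(w)\psi=E(w)\psi$, whatever $z$
is.
\end{proposition}

\begin{proof}
Let $c=i_1$. Compare a summand of
$\omega_{i_2\dots i_nc}(t,z,\la-\ga\eps_c)$ with the summand of
$\omega_{ci_2\dots i_n}(t,(z_n,z_1,\dots,z_{n-1}),\la)$ in which each letter
carries the same variables. Let $y^0=z_n,y^1,\dots,y^{c-1}$ be the variables
carried by the letter that is moved. The factors containing $\la$ agree, because
the path is closed. The first summand equals the second multiplied by
\[
\prod_{k=1}^{c-1}\Big(\,\sideset{}{'}\prod_{t\in t^{k-1}}f(y^k-t)
\sideset{}{'}\prod_{t\in t^k}\frac{f(t-y^k)}{f(y^k-t)}\Big)
\prod_{k=0}^{c-1}\ \sideset{}{'}\prod_{t\in t^{k+1}}\frac1{f(t-y^k)},
\]
where a prime means that $y^0,\dots,y^{c-1}$ are omitted. The factors omitted from
the first and last primed products cancel each other, so we may restore them. By
\eqref{bae} the expression is then
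$q^{2(\mu_c-\mu_1)}\prod_{t\in t^1}f(t-z_n)^{-1}$. The shift of
$e^{2\pi i(\mu,\la)}$ contributes $q^{-2\mu_c}$. This proves \eqref{cyc}. Together
with \eqref{ex} it gives $H_j\psi=E_j\psi$.

For $y\in t^k$, $k\geq1$, the terms $a=k$ and $a=k+1$ of the sum in \eqref{E} have
simple poles at $w=y+k\ga$, and \eqref{bae} says that the residues cancel. By
admissibility, the sum of the terms with $a\geq2$ is regular at $w=z_j$. Hence
$E(z_j)=E_j$, and $\Theta_0(w-\ga)E(w)$ is entire. The function $E(w)$ has the
multipliers found for $T(w)$ in Lemma \ref{Tprop}.

Suppose first that $m\ga\notin\Gamma$ and $z_j-z_l\notin\{0,\ga\}+\Gamma$ for
$j\ne l$. Then
\[
\frac{\Theta_0(w-\ga)}{\Theta_0(w)}\,\big(T(w)-E(w)\big)\psi
\]
is entire in $w$, with multipliers $1$ and $e^{2\pi im\ga}$. Its Fourier
coefficients therefore vanish, so it is zero. Finally, an isolated solution of a
square system of holomorphic equations persists under small perturbations of the
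system. So any isolated admissible solution is a limit of admissible solutions
with generic $(z,\ga)$, and the identity follows by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{s43}
For generic $(t,z,\ga)$, relation \eqref{ex} shows that $\omega$ gives a regular
local function. By Proposition \ref{reg}, for all $a\neq b$,
\[
\omega_I(t,z,\la)=\omega_{(ab)I}(t,z,\la)\qquad\text{if }\la_{ab}=0.
\]
By continuity this holds wherever the denominators in \eqref{om} are nonzero. Now
$(A\psi)_I(\la)=\sum_\si\operatorname{sgn}(\si)\psi_{\si I}(\si\la)$. If
$\la_{ab}=0$, the terms $\si$ and $\si\cdot(ab)$ cancel. This proves \eqref{vc} for
$j=0$ and every ordering of $z$. The other values of $j$ follow from \eqref{cyc}.

For each pair $k<a$, a summand of \eqref{om} has exactly $m$ factors depending on
$\la_{ka}$. Hence for $\nu\in P$,
\[
\psi(\la+\nu)=\chi(\nu)\psi(\la),\qquad \chi(\nu)=e^{2\pi i(\mu+m\rho,\nu)}.
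\]
If $\mu\in P$, the character $\chi$ is trivial on $Q$ and hence $W$-invariant. So
$A\psi(\la+\nu)=\chi(\nu)A\psi(\la)$. A translation by a multiple of $\eps_a$
reduces the case $\la^j_{ab}\in\Z$ to the case $\la^j_{ab}=0$. \qed

\medskip
{\bf Remark.} Taking the residue of \eqref{ex} at $z_j-z_{j+1}=\ga$ shows that at
such a point
\begin{equation}\label{sym}
\omega_{\dots ab\dots}=\omega_{\dots ba\dots}\qquad\text{(places $j,j+1$).}
\end{equation}
So if $z$ is a succession of strings $z',z'-\ga,z'-2\ga,\dots$, then $A\psi$ takes
values in a tensor product of symmetric powers of $V$. By Theorem \ref{T2}, a
coordinate vanishes as soon as some ordering of the letters within the strings
gives a path meeting a hyperplane $\la_{ab}=0$. For dominant integral weights, the
coordinates that remain are those allowed by the Pieri rule. For $N=2$ these are
the higher spin fusion rules of \cite{FV}.

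\section{Restricted interaction-round-a-face models}\label{s5}

Let $\ga=r/L$ with $L>N$ and $\gcd(r,L)=1$. The operator $T^\res(w)$ on
$\mathcal H$ is defined by \eqref{T}, with both $(\la^j)$ and $(\kappa^j)$
restricted. The weights are finite, since their $\la$-dependent denominators are
$\theta(\ga x_{ab})$ with $x\in P_L$. They do not change when $\ga$ is replaced by
$\ga+1$ with the points $x\in P_L$ held fixed. By the Chinese remainder theorem we
may therefore assume $\gcd(r,NL)=1$, as we did in the introduction.

\begin{proof}[Proof of Part I of Theorem \ref{T3}]
By Proposition \ref{eig}, $T(w)A\psi=E(w)A\psi$. Evaluate this identity on a
restricted path $(\la^j)$. All weights in \eqref{T} are finite there, because only
the vertices $\la^j$ enter the denominators. Each $\kappa^j/\ga$ differs from a
point of $P_L$ by one step. So either it lies in $P_L$, or one of its coordinate
differences is $0$ or $L$. In the latter case some $\kappa^j_{ab}$ is an integer,
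and $A\psi$ vanishes on the path $(\kappa^j)$ by Theorem \ref{T2}. Thus only
restricted paths contribute.
\end{proof}

{\bf Remark.} If $z_1-z_2=\ga$, then \eqref{sym} and Theorem \ref{T2} show that
every $\psi^\res$ vanishes on the restricted paths that start at $\ga\rho$ with
the letters $N,N-1$. So some genericity assumption is necessary in Part II.

\section{Completeness of the Bethe eigenvectors}\label{s6}

We prove Part II of Theorem \ref{T3}. First we construct one solution of
\eqref{bae} for each restricted path, in an asymptotic zone. The main point is
then to show that the corresponding vectors $\psi^\res$ are nonzero.

In this section $\ga$ is real and close to $r/L$, and $[x]=\sin\pi x$. We label
closed paths by pairs $\x=(x,I)$ with $x\in P$, and put
$x^j=x-\eps_{i_1}-\dots-\eps_{i_j}$. The pair $\x$ is called restricted if all
$x^j$ lie in $P_L$. With $\zeta=q^{2-2/N}$, define
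\begin{align}
c_j(\x)&=x_{i_j}-\#\{l<j\mid i_l=i_j\},\notag\\
e_j(\x)&=q^{\,n-m-2(j-1)-2c_j(\x)}=q^{n-m}\,\zeta^{1-j}\,q^{-2x^{j-1}_{i_j}}.
\label{e}
\end{align}
It helps to picture $N$ particles that start at $x_1,\dots,x_N$. At the $j$-th
step the particle $i_j$ moves from $c_j$ to $c_j-1$.

\subsection{Asymptotic solutions of the Bethe ansatz equations}
Put
\[
y_j=e^{2\pi i(z_{j+1}-z_j)}\quad(j<n),\qquad y_n=e^{2\pi i(z_1+\tau-z_n)},
\]
so that $y_1\cdots y_n=e^{2\pi i\tau}$. By the product formula, the ratio
$\theta(z_j-z_l+\delta+c)/\theta(z_j-z_l+\delta)$ is holomorphic near $y=0$. Its
value at $y=0$ is
\begin{equation}\label{lim}
e^{-\pi ic}\ \text{ if }j>l,\qquad e^{\pi ic}\ \text{ if }j<l,\qquad
[\delta+c]/[\delta]\ \text{ if }j=l,\ \delta\notin\Z.
\end{equation}

\begin{lemma}\label{asym}
Let $\x=(x,I)$ be restricted. For small $y$ with nonzero coordinates, equations
\eqref{bae} with $\mu=x$ have a nondegenerate admissible solution
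\[
t^k=\{z_j+\delta^1_j+\dots+\delta^k_j\mid i_j>k\}.
\]
The $\delta^k_j$, $E_j$ and $\psi$ are holomorphic in $(y,\ga)$ near $(0,r/L)$. At
$y=0$ we have $E_j=e_j(\x)$, and $\psi$ becomes a trigonometric polynomial
$\Psi_\x$ such that the functions $\si\Psi_\x$, $\si\in W$, are linearly
independent.
\end{lemma}

\begin{proof}
We call $z_j$ together with the roots $z_j+\delta^1_j+\dots+\delta^k_j$ the $j$-th
cluster. Put $b^k_j=[\delta^k_j+\ga]/[\delta^k_j]$ for $k<i_j$, and $b^{i_j}_j=1$.

Consider at $y=0$ the equation for the root of level $k$ in cluster $j$. Its own
cluster contributes $b^k_j/b^{k+1}_j$ to the left side. By \eqref{lim}, a cluster
$l<j$ contributes $q^{-1}$ if $i_l=k$, $q$ if $i_l=k+1$, and $1$ otherwise. A
cluster $l>j$ contributes the inverse factor. Since
\begin{equation}\label{kap}
\sum_{l<j}\eps_{i_l}-\sum_{l>j}\eps_{i_l}=2x-x^{j-1}-x^j,
\end{equation}
the equation reads $b^k_j/b^{k+1}_j=q^{-(x^{j-1}+x^j)_{k,k+1}}$. So the system is
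equivalent to
\[
b^k_j=q^{-1-2x^{j-1}_{k,i_j}}=q^{1-2x^j_{k,i_j}}.
\]
These numbers differ from $q^{\pm1}$, because $x^{j-1},x^j\in P_L$. The map
$\delta\mapsto[\delta+\ga]/[\delta]$ is biholomorphic from
$(\C/\Z)\setminus\{0\}$ onto $\C\setminus\{q^{\pm1}\}$. Hence there is a
nondegenerate solution at $y=0$, and the implicit function theorem extends it. It
is admissible by \eqref{lim}, as the $b^k_j$ are finite and nonzero.

At $y=0$ we get
\[
E_j=q^{-2x_1}\,(b^1_j)^{-1}\,q^{\#\{l>j\mid i_l>1\}-\#\{l<j\mid i_l>1\}}.
\]
By \eqref{kap} the last exponent is $(n-2j+1)(1-1/N)+(2x-x^{j-1}-x^j)_1$. This
gives $E_j=e_j(\x)$.

At $y=0$, each factor of \eqref{om} that depends on $\la_{ka}$, $k<a$, is a linear
combination of $e^{\pm\pi i\la_{ka}}$. There are $m$ such factors for each pair.
So $\Psi_\x$ is a combination of exponentials $e^{2\pi i(x+\nu,\la)}$, where
$\si\nu\leq m\rho$ in the dominance order for all $\si\in W$.

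Consider the coefficient with $\nu=m\rho$ in the coordinate $I$. By \eqref{lim},
an arrangement contributes to it only if, for all $k$ and $j$, the cluster of
$t^k(j)$ has index at most that of the cluster of $t^{k-1}(j)$. By induction on
$k$, this forces every $t^k(j)$ to lie in cluster $j$. The one remaining
contribution is a product of nonzero factors. Thus the exponent $x+m\rho$ occurs in
$\Psi_\x$. It does not occur in $\si\Psi_\x$ for $\si\neq1$, since $\si x<x$.
Therefore $\si(x+m\rho)$ occurs in $\si\Psi_\x$ and in no other translate.
\end{proof}

Put $F_\x=A\Psi_\x$. This function is nonzero and continuous in $\ga$. As a limit
of functions $A\psi$, it vanishes on every path having a vertex with some
$\la^j_{ab}\in\Z$.

\subsection{The limiting operators}
At $y=0$ the operator $s(z_j-z_l)$ becomes $g$ for $j>l$ and $g^{-1}$ for $j<l$.
Here $g_j^{\pm1}$ is given by \eqref{s} with
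\begin{equation}\label{g}
\alpha=q^{\mp1}\frac{[\la+\ga]}{[\la]},\qquad
\beta=-q^{\mp1}e^{\mp\pi i\la}\frac{[\ga]}{[\la]}.
\end{equation}
The $g_j$ satisfy the braid relations and $(g_j-1)(g_j+q^{-2})=0$. The operators
$H_j$ become
\[
Y_j=g_{j-1}\cdots g_1\,\Delta\,g_{n-1}^{-1}\cdots g_j^{-1},
\]
so that $Y_j\Psi_\x=e_j(\x)\Psi_\x$. We have $Y_{j+1}=g_jY_jg_j$. By the relations
of Section \ref{s22}, $g_j$ commutes with $Y_jY_{j+1}$ and with $Y_l$ for
$l\neq j,j+1$.

Let $X_j$ multiply $u_I(\la)$ by $\exp(2\pi i\la^{j-1}_{i_j})$. Then
$\Delta X_j=X_{j+1}\Delta$, with indices modulo $n$, and $X_1$ commutes with $g_l$
for $l\geq2$. A comparison of matrix elements in \eqref{g} gives
$X_{j+1}g_j=\zeta^{-1}g_j^{-1}X_j$. The operator $\Pi=X_1\Delta$ commutes with $W$
and satisfies
\begin{equation}\label{Pi}
\Pi Y_j\Pi^{-1}=\zeta\,Y_{j+1}\quad(j<n),\qquad \Pi Y_n\Pi^{-1}=\zeta^{1-n}Y_1.
\end{equation}
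Indeed, for $j<n$ we have
$\Delta Y_j\Delta^{-1}=g_j\cdots g_2\,g_1^{-1}\Delta\,g_{n-1}^{-1}\cdots g_{j+1}^{-1}$
and $X_1g_1^{-1}\Delta X_1^{-1}=\zeta g_1\Delta$. For $j=n$ we have
$\Pi Y_n\Pi^{-1}=\Delta X_ng_{n-1}\cdots g_1X_1^{-1}$, and we move $X_n$ to the
right.

Let $\mathcal M$ be the space of meromorphic $V^{\otimes n}[0]$-valued functions
with a convergent expansion $\sum_\nu F^{(\nu)}e^{2\pi i(\nu,\la)}$ in the region
where $\Im\la_{ab}\ll0$ for all $a<b$. Here $\nu$ runs over a subset of $P$ each
of whose elements is dominated by one of finitely many weights. The operators
$g_j^{\pm1}$, $\Delta$ and $X_j$ preserve $\mathcal M$.

\begin{lemma}\label{uniq}
Let $\ga$ be irrational and $\x$ restricted. If $F\in\mathcal M$ is anti-symmetric
and $Y_jF=e_j(\x)F$ for all $j$, then $F$ is a multiple of $F_\x$.
\end{lemma}

\begin{proof}
Order weights and words lexicographically. A nonzero $F\in\mathcal M$ has a
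largest exponent $\nu$, and a largest word $J$ occurring in $F^{(\nu)}$. Call
$(\nu,J)$ the leading term of $F$.

Moving the flips together, we write
$Y_j=R_{j,j-1}\cdots R_{j,1}\,\Gamma_j\,R_{j,n}\cdots R_{j,j+1}$. The operator
$\Gamma_j$ shifts $\la$ by $-\ga\eps_a$ if the $j$-th letter is $a$. If the letters
in places $j$ and $l$ are $a\ne b$, then
$(R_{j,l}u)_{ab}=\alpha u_{ab}+\beta u_{ba}$. The coefficients are given by
\eqref{g}, with upper signs for $l<j$ and lower signs for $l>j$, and their
argument is $\la_{ab}$ plus a multiple of $\ga$.

In the expansion, the constant term of $\alpha$ is $q^{\mp1}q$ for $a<b$ and
$q^{\mp1}q^{-1}$ for $a>b$. The constant term of $\beta$ is zero unless the
smaller of the letters $a,b$ stands to the left of the other. So $Y_j$ is
triangular. If $a$ is the $j$-th letter of $J$, then $Y_j$ multiplies the
coefficient of the leading term by
\[
q^{-2\nu_a+2m\rho_a+(n-m)-2\#\{l<j\,\mid\,\text{the $l$-th letter of $J$ is not }a\}}
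=e_j(\nu-m\rho,J).
\]

Let $F\in\mathcal M$ be any nonzero solution of $Y_jF=e_j(\x)F$, and put
$\x'=(x',J)=(\nu-m\rho,J)$. Since $\ga$ is irrational, $c_j(\x')=c_j(\x)$ for all
$j$. The identity
\[
\sum_jX^{c_j(\x)}=(1+X^{-1}+\dots+X^{1-m})\sum_aX^{x_a}
\]
in an indeterminate $X$ shows that $x'=\si x$ for some $\si\in W$. The particles of
$\x$ never collide, so the $c_j$ determine which particle moves at each step.
Hence $J=\si I$. Thus at most $N!$ leading terms are possible, and the common
eigenspace in $\mathcal M$ has dimension at most $N!$. By Lemma \ref{asym} the
$\si\Psi_\x$ form a basis of it. Its anti-symmetric part is $\C F_\x$.
\end{proof}

\subsection{Nonvanishing on restricted paths}
Call a restricted $\x$ {\it good} if, for $\ga=r/L$, the function $F_\x$ is nonzero
on some restricted path. We show that every restricted $\x$ is good.

\begin{lemma}\label{vac}
The path $\x_0=(\rho,I_0)$, where $I_0$ is the word $(N,N-1,\dots,1)$ repeated $m$
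times, is good.
\end{lemma}

\begin{proof}
Let $\ga$ be irrational. Define $\Omega(\la)\in V^{\otimes N}$ by
$\Omega_{a_1\dots a_N}=\prod_{k<l}[\la_{a_ka_l}-\ga]$ if the letters $a_k$ are
distinct, and by zero otherwise. Put
\[
\mathsf d(\la)=\prod_{a<b}[\la_{ab}],\qquad G=\mathsf d\cdot\Omega^{\otimes m}.
\]
Then $G$ is an anti-symmetric element of $\mathcal M$. We show that
$Y_jG=e_j(\x_0)G$. By \eqref{e},
\[
e_{kN+l}(\x_0)=q^{(N-1)(m+1-2k)-4(l-1)},\qquad 0\leq k<m,\quad1\leq l\leq N.
\]

By \eqref{g}, the kernel of $g+q^{-2}$ is given by $u_{aa}=0$ and
$[\la_{ba}-\ga]u_{ab}=[\la_{ab}-\ga]u_{ba}$. Hence $\Omega$ spans the common kernel
of $g_l+q^{-2}$, $l<N$, on $V^{\otimes N}$. Next we claim that
\begin{equation}\label{det}
g_N^{\pm1}\cdots g_1^{\pm1}\big(v_a\otimes\Omega(\la-\ga\eps_a)\big)
=q^{\mp(N-1)}\,\Omega(\la)\otimes v_a.
\end{equation}
By the braid relations the left side is killed by $g_l+q^{-2}$ for $l<N$. So it is
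proportional to $\Omega\otimes v_a$. For a word ending in $aa$, the only
contribution is the one in which the first $a$ passes all the other letters. It
has the weight $q^{\mp(N-1)}\prod_{c\neq a}[\la_{ca}-\ga]/[\la_{ca}]$. For $J$ an
ordering of the letters other than $a$, we have
\[
\Omega_{Ja}(\la-\ga\eps_a)=\Omega_{Ja}(\la)\prod_{c\neq a}
\frac{[\la_{ca}]}{[\la_{ca}-\ga]}.
\]
This proves \eqref{det}. The same formula gives
\begin{equation}\label{rot}
(\mathsf d\,\Omega_{Ja})(\la-\ga\eps_a)=(-1)^{N-1}(\mathsf d\,\Omega_{aJ})(\la).
\end{equation}

Now apply $Y_{kN+1}$ to $G$, factor by factor. The first $N-1$ factors multiply $G$
by $(-q^2)^{N-1}$. The following ones carry the last letter of the block $k+1$
through $m-k-1$ copies of $\Omega$, which gives $q^{(N-1)(m-k-1)}$ by \eqref{det}.
The rotation $\Delta$ gives $(-1)^{N-1}$ by \eqref{rot}. The remaining factors
carry the letter through $k$ copies of $\Omega$, which gives $q^{-(N-1)k}$ and
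restores $G$. The product of these numbers is $e_{kN+1}(\x_0)$. The other
eigenvalues follow from $Y_{j+1}=g_jY_jg_j$.

By Lemma \ref{uniq}, $G$ is a multiple of $F_{\x_0}$. As $F_{\x_0}\neq0$ at
$\ga=r/L$, this remains true there by continuity. Finally,
\[
G_{I_0}(\ga\rho)=\prod_{a<b}[(b-a)\ga]\,[-(b-a+1)\ga]^m,
\]
which is nonzero for $\ga=r/L$ because $N<L$.
\end{proof}

We consider two {\it moves} on restricted paths. One is the rotation
$(x,i_1\dots i_n)\mapsto(x^{n-1},i_ni_1\dots i_{n-1})$, or its inverse. The other
transposes distinct letters $i_j,i_{j+1}$, provided that the new path is
restricted.

\begin{lemma}\label{move}
If $\x$ and $\x'$ differ by a move and $\x$ is good, then $\x'$ is good.
\end{lemma}

\begin{proof}
Let $\x'$ be the rotation of $\x$. By \eqref{e} and \eqref{Pi}, $\Pi F_\x$ has the
eigenvalues $e_j(\x')$. By Lemma \ref{uniq} and continuity, $\Pi F_\x$ is a nonzero
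multiple of $F_{\x'}$ at $\ga=r/L$. Up to nonzero factors, $\Pi$ permutes the
values on restricted paths. So $\x$ is good if and only if $\x'$ is.

Let $\x'$ be obtained by a transposition, and put
\[
d=c_j(\x)-c_{j+1}(\x)=x^{j-1}_{i_j,i_{j+1}},\qquad
\phi_d=g_j+\frac{q^{-2}-1}{1-q^{-2d}}.
\]
None of $d$, $d-1$, $d+1$ is divisible by $L$, since they are coordinate
differences of $x^{j-1}$, $x^j$ and $x'^{\,j}$. We have
$Y_jg_j=(q^2g_j+1-q^2)Y_{j+1}$, and therefore
$Y_j\phi_dF_\x=q^2e_{j+1}(\x)\,\phi_dF_\x=e_j(\x')\,\phi_dF_\x$. As $g_j$ commutes
with $Y_jY_{j+1}$ and with the other $Y_l$, the function $\phi_dF_\x$ has all the
eigenvalues $e_l(\x')$. By Lemma \ref{uniq} and continuity, at $\ga=r/L$ we have
\[
\phi_dF_\x=b\,F_{\x'},\qquad\phi_{-d}F_{\x'}=b'F_\x
\]
for some numbers $b,b'$. The quadratic relation for $g_j$ gives
\[
bb'=\phi_{-d}\phi_d=q^{-2}\,\frac{[(d+1)\ga]\,[(d-1)\ga]}{[d\ga]^2}\neq0.
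\]
The value of $\phi_{-d}F_{\x'}$ on a restricted path is a combination, with finite
coefficients, of the values of $F_{\x'}$ on that path and on the transposed path.
The latter either is restricted or has a vertex with some $\la_{ab}\in\Z$, in
which case $F_{\x'}$ vanishes on it. So if $F_{\x'}$ were zero on all restricted
paths, $F_\x$ would be too.
\end{proof}

\begin{lemma}\label{conn}
Any two restricted paths are connected by moves.
\end{lemma}

\begin{proof}
Add a constant to the coordinates of $x$ to make them integers, and repeat the
word periodically in both directions. Let the $j$-th step occur at time
$(j-\frac12)/n$, and let $\mathsf t(a,c)$ be the time at which the particle $a$
leaves the site $c\in\Z$. Put $\mathsf t(N+1,c)=\mathsf t(1,c+L)$. The path is
closed and restricted exactly when, for all $a\le N$ and all $c$,
\[
\mathsf t(a,c-m)=\mathsf t(a,c)+1,\qquad \mathsf t(a,c)<\mathsf t(a,c-1),\qquad
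\mathsf t(a+1,c-1)<\mathsf t(a,c).
\]
The real solutions of these conditions form a convex open set in an affine space
of dimension $n$. A generic solution determines a restricted path: record in order
the steps made in the time interval $(0,1)$. Along a generic segment between two
generic solutions, this path changes only when two consecutive steps of different
particles exchange their order, or when a step crosses an integer time. These
changes are the two moves.
\end{proof}

Lemmas \ref{vac}--\ref{conn} show that all restricted paths are good.

\subsection{Proof of Part II of Theorem \ref{T3}}
Let $\ga=r/L$. We first check that the numbers $e_j(\x)$ determine a restricted
$\x$. Since $Nc_j\in\Z$ and $\gcd(r,NL)=1$, they determine the $c_j$ modulo $L$.
On the circle $(x_1+\Z)/L\Z$ the particles occupy distinct sites at all times, and
every particle moves. So a site is occupied initially if and only if some step
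involves it and the first such step leaves it. This determines the set
$\{x_a\bmod L\}$. Its lifts with $x_1>\dots>x_N>x_1-L$ differ by powers of
$(x_1,\dots,x_N)\mapsto(x_2,\dots,x_N,x_1-L)$, so only one of them has sum zero.
Thus $x$ is determined, and then so is the particle that moves at each step.

Take $y$ small with nonzero coordinates. Lemma \ref{asym} gives one nondegenerate
admissible solution for each of the $\dim\mathcal H$ restricted paths $\x$. The
vectors $\psi^\res$ are nonzero by continuity, because all $\x$ are good. By Part I
they are common eigenvectors, and the tuples $(E(z_1),\dots,E(z_n))$ are close to
the distinct tuples $(e_1(\x),\dots,e_n(\x))$. So these vectors form a basis. This
proves the assertion on an open set $U$ of parameters $(z,\tau)$, which we shrink
to a ball.

It remains to continue analytically. For $k\in\Z$ the function
$\theta(x+k\ga)/\theta(x)$ has the periods $1$ and $L\tau$. Hence the left sides of
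\eqref{bae}, the $E_j$ and the coordinates of $\psi^\res$ have these periods in
every Bethe root. Let $\mathcal E$ be the manifold of all $(z,\tau)$ together with
$\dim\mathcal H$ collections of Bethe roots taken modulo $\Z+L\tau\Z$, one
collection for each $\x$. Its projection to the space of $(z,\tau)$ is proper.

Clear denominators in \eqref{bae}, taking $\mu=x$ for the collection labeled by
$\x$. This defines a closed analytic subset of $\mathcal E$. Our nondegenerate
solutions over $U$ form a smooth connected open piece of it, of dimension $n+1$.
Let $\mathcal X$ be the irreducible component containing this piece. Let
$\mathcal B\subset\mathcal X$ be the set of points where one of the following
occurs:
\begin{enumerate}
\item[(i)] some solution is not admissible, or some $z_j-z_l$ lies in
$\ga+\Gamma$;
\item[(ii)] some solution is degenerate;
\item[(iii)] the determinant of the vectors $\psi^\res$ is zero;
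\item[(iv)] two of the tuples $(E_1,\dots,E_n)$ coincide.
\end{enumerate}
Condition (i) defines a divisor in $\mathcal E$. The other conditions are given by
the vanishing of meromorphic functions whose poles lie on that divisor. So
$\mathcal B$ is a closed analytic subset of $\mathcal X$. It misses the piece over
$U$, and therefore $\dim\mathcal B\leq n$.

By Remmert's proper mapping theorem, the images of $\mathcal X$ and $\mathcal B$
are closed analytic subsets of $\C^n\times\{\Im\tau>0\}$. The first contains $U$,
so it is the whole space. The second has dimension at most $n$, and we take it as
$Z$. Any point of $\mathcal X$ over $(z,\tau)\notin Z$ supplies the required
solutions. \qed

\begin{thebibliography}{BCMN}

\bibitem[ABF]{ABF} G. E. Andrews, R. J. Baxter and P. J. Forrester,
{\it Eight-vertex SOS model and generalized Rogers--Ramanujan-type identities},
J. Stat. Phys. 35 (1984), 193--266.

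\bibitem[BR]{BR} V. V. Bazhanov and N. Yu. Reshetikhin, {\it Restricted
solid-on-solid models connected with simply laced algebras and conformal field
theory}, J. Phys. A 23 (1990), 1477--1492.

\bibitem[B]{B} E. Billey, {\it Algebraic nested Bethe ansatz for the elliptic
Ruijsenaars model}, arXiv:math/9806068.

\bibitem[BCMN]{BCMN} L. Bittmann, A. Chandler, A. Mellit and C. Novarini,
{\it Type $A$ DAHA and doubly periodic tableaux}, arXiv:2110.03258.

\bibitem[C]{C} I. Cherednik, {\it Intertwining operators of double affine Hecke
algebras}, arXiv:q-alg/9605014.

\bibitem[F]{F} G. Felder, {\it Elliptic quantum groups}, Proceedings of the XIth
International Congress of Mathematical Physics (Paris, 1994), 211--218.

\bibitem[FR]{FR} G. Felder and M. Ren, {\it Quantum groups for restricted SOS
models}, SIGMA 17 (2021), 005.

\bibitem[FTV]{FTV} G. Felder, V. Tarasov and A. Varchenko, {\it Solutions of the
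elliptic qKZB equations and Bethe ansatz I}, arXiv:q-alg/9606005.

\bibitem[FV]{FV} G. Felder and A. Varchenko, {\it Resonance relations for
solutions of the elliptic QKZB equations, fusion rules, and eigenvectors of
transfer matrices of restricted interaction-round-a-face models},
arXiv:math/9901111.

\bibitem[HSY]{HSY} B. Y. Hou, R. Sasaki and W.-L. Yang, {\it Algebraic Bethe
ansatz for the elliptic quantum group $E_{\tau,\eta}(sl_n)$ and its applications},
arXiv:hep-th/0303077.

\bibitem[JMO]{JMO} M. Jimbo, T. Miwa and M. Okado, {\it Solvable lattice models
whose states are dominant integral weights of $A^{(1)}_{n-1}$}, Lett. Math. Phys.
14 (1987), 123--131.

\bibitem[JV]{JV} D. Jordan and M. Vazirani, {\it The rectangular representation of
the double affine Hecke algebra via elliptic Schur--Weyl duality},
arXiv:1708.06024.

\bibitem[K]{K} H. Konno, {\it Elliptic weight functions and elliptic $q$-KZ
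equation}, arXiv:1706.07630.

\bibitem[RTV]{RTV} R. Rim\'anyi, V. Tarasov and A. Varchenko, {\it Elliptic and
$K$-theoretic stable envelopes and Newton polytopes}, arXiv:1705.09344.

\bibitem[SV]{SV} K. Styrkas and A. Varchenko, {\it Resonance relations,
holomorphic trace functions and hypergeometric solutions to qKZB and
Macdonald--Ruijsenaars equations}, arXiv:math/0612330.

\bibitem[SuV]{SuV} T. Suzuki and M. Vazirani, {\it Tableaux on periodic skew
diagrams and irreducible representations of the double affine Hecke algebra of
type $A$}, arXiv:math/0406617.

\bibitem[TV]{TV} V. Tarasov and A. Varchenko, {\it Asymptotic solutions to the
quantized Knizhnik--Zamolodchikov equation and Bethe vectors}, Amer. Math. Soc.
Transl. Ser. 2, 174 (1996), 235--273.

\end{thebibliography}

\end{document}
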